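# Flat Walls and Round Bubbles: The thin-wall structure of the valley without a symmetry ansatz

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

The outer region of the valley of a metastable scalar field is constructed rigorously, in two to four Euclidean dimensions and for any splitting of the vacua. We minimize the norm of the gradient of the action at a given large negative action, with no symmetry assumed. Minimizers are shown to exist and to solve the new valley equation with the lowest eigenvalue. Each is a single, asymptotically round, thin-wall bubble whose interior is exponentially close to the true vacuum, and we derive the leading relation between its radius and the eigenvalue. The central step is a proof that no corrugated wall costs less than a flat one. The optimal flat wall obeys an exact second-order equation, the bounce equation in dimension −1, and always undershoots the false vacuum.

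---

A metastable vacuum decays through the bounce, a saddle point of the Euclidean action [1]. The bounce of least action is known to be spherically symmetric [2]. The new valley method of Aoyama and Kikuchi [3] extends this saddle point to a family of configurations, and replaces the dangerous fluctuation mode by a collective coordinate.

Aoyama and Wada [4] solved the valley equation numerically under an O(4) ansatz, at one value of the vacuum splitting. They found that the valley of a thick-wall bounce contains large thin-wall bubbles of true vacuum, and they estimated the radius. As they pointed out, their argument does not prove that these solutions exist, and the review [5] makes the same reservation. The flat wall, or valley-instanton, was later constructed as a series in the splitting [6]. A different notion of valley, based on pseudo-bounces, has been explored recently [7], again with O(4) symmetry. We know of no existence proof for the thin-wall solutions, and of no result on them outside the symmetric class.

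In this letter we prove existence, and we derive the round shape in the large-bubble limit instead of assuming it. The rearrangement argument of Ref. [2] is not available, because the problem is of fourth order and its optimal wall turns out not to be monotone. Related fourth-order functionals arise in the theory of phase transitions, where the surface tension is generally given by a multidimensional cell problem [8]. Here we solve the cell problem. It can also be read as the problem of stopping an invading front at least cost, which was studied for other cost functionals in Ref. [9].

We work in $d=2,3$ or $4$ Euclidean dimensions, with the action of Ref. [4],

$$S=\int d^dx\Big[\tfrac12|\nabla\phi|^2+V(\phi)\Big],\qquad V=\tfrac12\phi^2(1-\phi)^2-\epsilon(4\phi^3-3\phi^4).\tag{1}$$

The splitting $\epsilon>0$ is arbitrary. We have $V'=\phi(1-\phi)(1-\phi/a)$ with $a=1/(2+12\epsilon)$. Also $V''\ge1$ outside $(0,1)$, and $V''\ge-K$ everywhere for some $K>0$. The valley equation is

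$$F=-\Delta\phi+V'(\phi),\qquad DF=\lambda F,\qquad D=-\Delta+V''(\phi).\tag{2}$$

It states that $\|F\|^2=\int F^2$ is stationary at fixed $S$ [6]. The floor of the valley is thus described by

$$I(R)=\inf\big\{\|F\|^2:\ \phi\in H^2(\mathbb R^d),\ S[\phi]\le-\epsilon|B_R|\big\},\tag{3}$$

where $B_R$ is the ball of radius $R$. At this stage $R$ only labels the action. Fix a smooth decreasing step $\chi(\tau)$, equal to 1 for $\tau\le-1$ and to 0 for $\tau\ge1$. The cost of a flat wall is

$$W=\inf\Big\{\int d\tau\,\big(\phi''-V'(\phi)\big)^2:\ \phi-\chi\in H^2(\mathbb R)\Big\}.\tag{4}$$

**Theorem.** *For every $\epsilon>0$ the following hold. In 1)–3), $R$ is large and $o(1)$ refers to $R\to\infty$.*

1) *$I(R)=(W+o(1))|\partial B_R|$, and $W>0$. The infimum (3) is attained, and every minimizer has $S=-\epsilon|B_R|$.*

2) *Every minimizer solves (2) with $F<0$ everywhere. The number $\lambda$ is negative, is the nondegenerate lowest eigenvalue of $D$, and satisfies*
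$$R=\frac{(d-1)W}{2\epsilon|\lambda|}\,(1+o(1)).\tag{5}$$

3) *Every minimizer has $\int[\,|\nabla\phi|^2+\phi^2(1-\phi)^2]\le CR^{d-1}$. After a translation, for each $\delta\in(0,\frac12)$ and $R\ge R_\delta$,*
$$|\phi-1|\le e^{-c\delta R}\ \text{ for }|x|\le(1-\delta)R,\qquad|\phi|\le e^{-c\delta R}\ \text{ for }|x|\ge(1+\delta)R.$$

4) *The infimum (4) is attained. With a suitable origin of $\tau$, every optimal wall satisfies*
$$F=-\frac{2\phi'}{\tau},\qquad\phi''-\frac2\tau\,\phi'=V'(\phi).\tag{6}$$
*It falls from 1 to a negative minimum at $\tau=0$, and then rises to 0.*

*Statements 1)–3) remain true if (3) is restricted to spherically symmetric fields.*

The last sentence gives thin-wall solutions of the O(4) equations of Ref. [4]. For $d=4$, Eq. (5) is the leading term of the radius estimated there, with $W$ in the role of $W_F$. Throughout, $C$ and $c$ are positive constants depending only on $d$ and $\epsilon$.

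The proof uses five statements, (A)–(E). We write $G=-F=\Delta\phi-V'(\phi)$. Besides $\mathbb R^d$ we need the cylinder $\Sigma_L=\mathbb R\times(\mathbb R/L\mathbb Z)^{d-1}$, with coordinates $(\tau,y)$. On $\Sigma_L$ a *configuration* is a field in $\chi+H^2$, and we add $\epsilon$ to the action density for $\tau<0$ to make $S$ finite. The line is included as the cylinder with no $y$ variable. On $\mathbb R^d$ we set $\chi=0$.

We call a configuration *inward minimal* if $S[\phi-\zeta]\ge S[\phi]$ for every smooth $\zeta\ge0$ of compact support. The first statement reduces the problem to such configurations. It is an analogue of the minimizing hull of geometric analysis [10], and its main inequality is that of Lewy and Stampacchia [11].

**(A)** *Every configuration $\phi$ has a hull. This is an inward minimal configuration $\psi\le\phi$ with*
$$S[\psi]\le S[\phi],\qquad0\le G[\psi]\le G[\phi]\,1_{\{\psi=\phi\}}.\tag{7}$$

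*Proof.* Minimize $S$ over $\psi\in\chi+H^1$ with $\psi\le\phi$. We have $V(t)\ge ct^2$ for $t\le a$, and $V(t)+\epsilon\ge c(t-1)^2$ for all $t$. The set $\{\phi>a\}$ has finite measure (on $\Sigma_L$, its part in $\tau>0$ does). Hence minimizing sequences are bounded in $\chi+H^1$, and Fatou's lemma gives a minimizer. It is inward minimal, so $G[\psi]\ge0$ as a distribution.

Put $u=\phi-\psi$ and $h=(1-u/t)_+$ with $t>0$, and let $\zeta\ge0$ be a test function. Small variations along $\zeta(1-h)$ are allowed with either sign. Therefore

$$\langle G[\psi],\zeta\rangle=\langle G[\psi],\zeta h\rangle=\int\zeta h\,\big(G[\phi]+V'(\phi)-V'(\psi)\big)+\int h\,\nabla u\cdot\nabla\zeta+\int\zeta\,\nabla u\cdot\nabla h.$$

The last term is nonpositive. As $t\to0$, $h$ tends to the indicator of $\{u=0\}$, on which $\nabla u=0$ almost everywhere. This gives (7).

Finally, $w=\psi-\chi$ lies in $H^1\subset L^4$, so $\Delta w-w^3/a\in L^2$. Testing with truncations of $w^3$ gives $w^3\in L^2$, and hence $w\in H^2$. ∎

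The norm $\|F\|$ does not by itself control the field, since it vanishes on any number of widely separated bounces. It does control inward minimal configurations. To show this we use the following case of a theorem of Liu, Wang, Wei and Wu [12].

*Let $f\in C^1$ have finitely many zeros, all simple, and suppose that $g''+f(g)=0$ has no bounded nonconstant stable solution on $\mathbb R$. Then every bounded stable solution of $-\Delta u=f(u)$ on $\mathbb R^d$ is constant.*

Here "stable" means $-\Delta-f'(u)\ge0$ on test functions. The theorem applies to $f=-V'$. Indeed, a nonconstant stable solution on the line is monotone, so it would join two critical points with equal $V$, whereas $V(1)<V(0)<V(a)$. Since $V''(a)<0$, the only bounded stable solutions are the vacua $v=0$ and $v=1$.

Let $Z^r$ denote the $r$-neighborhood of a set $Z$, and define

$$e=|\nabla^2\phi|^2+|\nabla\phi|^2+\phi^2(1-\phi)^2(1+\phi^2).$$

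**(B)** *There are $r\ge1$ and $L_0$ such that, for every inward minimal configuration on $\mathbb R^d$ or on $\Sigma_L$ with $L\ge L_0$, and for every open set $Z$,*
$$\int_Ze\le C\int_{Z^r}G^2+C\int_{Z^r\setminus Z}e.\tag{8}$$
*In particular $\int e\le C\|G\|^2$.*

*Proof.* Cut space into boxes $Q$ with sides between 1 and 2. Multiply $\Delta\phi-V'(\phi)=G$ by $\zeta^6\phi^3$, where $\zeta$ is a cutoff. Since $V'\phi^3\ge c\phi^6-C$ and the cutoff term is at most $C\int\zeta^4\phi^4$, Young's inequality bounds $\int\zeta^6\phi^6$. The interior elliptic estimate then gives

$$\int_Qe\le C\Big(1+\int_{Q^1}G^2\Big).\tag{9}$$

We claim that for each $\delta_0>0$ there are $r_0\ge1$, $\eta>0$ and $L_0$ such that

$$\int_{Q^{r_0}}G^2\le\eta\quad\Longrightarrow\quad\|\phi-v\|_{H^2(Q)}\le\delta_0\ \text{ for a vacuum }v.\tag{10}$$

If not, we obtain inward minimal fields on balls exhausting $\mathbb R^d$, with $G\to0$ in $L^2$. By (9), the compact embedding $H^2\subset L^6$ and the equation, a subsequence converges strongly in $H^2_{\rm loc}$. The limit is an entire solution of $\Delta\phi=V'(\phi)$, and it is bounded by (9) and elliptic regularity.

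The limit is also inward minimal. As its first variation vanishes, $\langle\zeta,D\zeta\rangle\ge0$ for $\zeta\ge0$. This form takes the same value at $\zeta$ and $|\zeta|$, so the limit is stable. It is therefore a vacuum, which proves the claim.

Call a box *good* if the hypothesis of (10) holds, and *bad* otherwise. Put

$$g=|\nabla^2\phi|^2+2V''|\nabla\phi|^2+V'^2.$$

On a good box let $u=\phi-v$. Sobolev's inequality for $d\le4$ gives

$$\|V'(\phi)-V''(v)u\|_{L^2(Q)}\le C\delta_0\|u\|_{H^2(Q)},\qquad\int_Q|V''(\phi)-V''(v)|\,|\nabla u|^2\le C\delta_0\|u\|^2_{H^2(Q)}.$$

Since $V''(v)\ge1$, a small fixed $\delta_0$ ensures

$$\int_Qg\ge c\,\|\phi-v\|^2_{H^2(Q)}\ge c'\int_Qe.\tag{11}$$

On a bad box, (9) gives $\int_Qe\le C\int_{Q^{r_0}}G^2$. Moreover $g\ge-Ce$ everywhere.

Now let $\zeta$ equal 1 on the boxes meeting $Z$ and vanish at unit distance from them. Integration by parts gives

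$$\Big|\int\zeta\,(G^2-g)\Big|\le C\int_{{\rm supp}\nabla\zeta}e.$$

Summing over the boxes yields (8), with $r=r_0+5$. ∎

We next record some properties of solutions. By the usual elliptic bootstrap, a configuration that solves (2) weakly with $\lambda\le0$ is smooth. Since $V''\ge1$ at the vacua, $F$ and $\phi-\chi$ decay exponentially together with their derivatives.

**(C)** *Suppose in addition that $G\ge0$ and $G\not\equiv0$. Then $G>0$, $\lambda$ is the nondegenerate lowest eigenvalue of $D$, and $|\phi|+G+|\nabla\phi|\le C$.*

*Proof.* The strong maximum principle gives $G>0$. The statement about $\lambda$ follows from

$$\langle Gh,(D-\lambda)Gh\rangle=\int G^2|\nabla h|^2.$$

We have $\phi\le1$, because $\Delta\phi=V'+G>0$ wherever $\phi>1$. Let $M=K+1$ and $P=G+M\phi$. Then

$$\Delta P=(V''-\lambda+M)G+MV'.$$

At infinity $P$ tends to $0$ or $M$. At a maximum of $P$ with $\phi\ge0$, this equation gives $G\le C$. At a maximum with $\phi<0$ we have $|V'|\le|\phi|V''$, so $G\le M|\phi|$ and $P\le0$. Thus $P\le C$ everywhere.

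At the maximum of $G$ we have $V''\le\lambda\le0$. There $\phi\in(0,1)$, and so $G\le P\le C$. At a negative minimum of $\phi$ we have $V'(\phi)\ge-G\ge-C$, which bounds $\phi$ from below. The gradient bound follows from $|\Delta\phi|\le C$. ∎

We now come to the central step.

**(D)** *The infimum (4) is attained, and $W>0$. Every configuration on every $\Sigma_L$ satisfies $\|G\|^2\ge WL^{d-1}$.*

*Proof.* We first show that $\|G\|^2$ has a minimizer on the line and on $\Sigma_L$ for $L\ge L_0$. By (A), take an inward minimal minimizing sequence. Its number of bad boxes is bounded. For small $\delta_0$, adjacent good boxes belong to the same vacuum, by the trace inequality.

Along a subsequence, the bad boxes form finitely many clusters of bounded length in $\tau$, whose mutual distances diverge. The field is near 1 on the far left and near 0 on the far right. Hence one cluster has the vacuum 1 immediately to its left and 0 immediately to its right. Translate this cluster to the origin and take a weak local limit. By the proof of (B), the sum of $\|\phi-v\|^2_{H^2(Q)}$ over good boxes is bounded, so the limit lies in $\chi+H^2$. It is a minimizer by lower semicontinuity.

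Replace the minimizer by its hull. Then $G\ge0$, and $G\not\equiv0$ by (B), so $W>0$. The Euler–Lagrange equation is $DG=0$. By (C), $G>0$ and $D\ge0$.

Let $w(L)\le W$ be the least cost per unit area on $\Sigma_L$, and let $W_*=\inf_Lw(L)$. Since $w(mL)\le w(L)$ for integers $m\ge1$, we can choose $L_n\ge L_0$ with $w(L_n)\to W_*$. Let $\phi$ be the minimizer for $L_n$, and put $A=L_n^{d-1}$. Below, $o(A)$ refers to $n\to\infty$, and a subscript $j$ denotes $\partial/\partial y_j$.

Differentiating the definition of $G$ gives $D\phi_j=-G_j$. Hence

$$q\equiv\int G\,\Delta_y\phi=\sum_j\langle\phi_j,D\phi_j\rangle\ge0.\tag{12}$$

For $0<t<1$, the stretched field $\phi(\tau,\sqrt{1-t}\,y)$ lives on a wider cylinder. Its cost per unit area is $\|G-t\Delta_y\phi\|^2/A$, which is at least $W_*$. By (B), $\|\Delta_y\phi\|^2\le CA$. Thus

$$2tq/A\le w(L_n)-W_*+Ct^2.$$

Letting $n\to\infty$ and then $t\to0$, we find $q=o(A)$.

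The equation $\Delta G=V''G$ and (C) give $\|G\|^2_{H^2}\le CA$. The Schwarz inequality for the nonnegative form $D$ now yields

$$\|G_j\|^2=-\langle G_j,D\phi_j\rangle\le\langle G_j,DG_j\rangle^{1/2}q^{1/2}=o(A).\tag{13}$$

We transfer this smallness from $G$ to $\phi$, regarding both as periodic fields on $\mathbb R^d$. For each $\delta>0$ there are $\rho$ and $\eta'$, independent of $n$ and $x$, such that

$$\int_{B_\rho(x)}|\nabla_yG|^2\le\eta'\quad\Longrightarrow\quad|\nabla_y\phi(x)|\le\delta.\tag{14}$$

Otherwise, (C) and elliptic estimates would give a bounded entire solution of (2) with $\lambda=0$, $G\ge0$, $D\ge0$, $\nabla_yG\equiv0$ and $\nabla_y\phi\not\equiv0$. There are two cases.

- If $G\equiv0$, then $\phi$ is a stable solution, and is constant by Ref. [12].
- If $G>0$, then $V''(\phi)=\Delta G/G$ is independent of $y$. Since $V''$ takes each value at most twice and $\phi$ is continuous, $\phi$ is independent of $y$.

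Both are contradictions, so (14) holds.

By (13) and Chebyshev's inequality, the hypothesis of (14) fails only on a set of measure $o(A)$. The set $N=\{V''(\phi)<0\}$ has measure at most $C\int e\le CA$. Therefore $\int_N|\nabla_y\phi|^2\le C\delta^2A+o(A)$ for every $\delta$. By (12),

$$\sum_j\|\nabla\phi_j\|^2\le q+K\int_N|\nabla_y\phi|^2=o(A).$$

Thus $\|\Delta_y\phi\|^2=o(A)$. On the other hand, $G-\Delta_y\phi=\partial_\tau^2\phi-V'(\phi)$, so applying (4) at each $y$ gives $\|G-\Delta_y\phi\|^2\ge WA$. Hence $W_*\ge W$. ∎

We turn to bubbles in $\mathbb R^d$. An upper bound on $I(R)$ is immediate. Take a nearly optimal wall that equals $\chi$ outside a compact set, and evaluate it at $\tau=|x|-R-b$. Its action is $-\epsilon|B_{R+b}|+O(R^{d-1})$, which is below $-\epsilon|B_R|$ for a large constant $b$. The curvature term in $G$ is $O(1/R)$. Therefore

$$I(R)\le(W+o(1))|\partial B_R|.\tag{15}$$

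The matching lower bound combines (D) with concentration-compactness [13] and the blow-up method [14].

**(E)** *Let $R_k\to\infty$, and let $\phi_k$ be inward minimal, with $S[\phi_k]\le-\epsilon|B_{R_k}|$ and $\|G_k\|^2\le(W+o(1))|\partial B_{R_k}|$. Then $\|G_k\|^2=(W+o(1))|\partial B_{R_k}|$, and after translations $\|\phi_k-1_{B_{R_k}}\|^2=o(R_k^d)$.*

*Proof.* We may pass to subsequences freely. By (B), $\int e\le CR_k^{d-1}$. The coarea formula gives a level $t_k\in(\frac14,\frac34)$ for which $E_k=R_k^{-1}\{\phi_k>t_k\}$ has bounded perimeter, and hence bounded volume. Pointwise,

$$(\phi_k-1_{\{\phi_k>t_k\}})^2\le Ce,\qquad V(\phi_k)\ge-\epsilon\,1_{\{\phi_k>t_k\}}-Ce.$$

The first bound lets us replace $\phi_k$ by the indicator of $R_kE_k$, with squared error $o(R_k^d)$. The second gives $\lim|E_k|\ge|B_1|$.

Order the unit lattice cubes by the volumes $v_1\ge v_2\ge\cdots$ that $E_k$ occupies in them. The relative isoperimetric inequality gives $\sum v_i^{(d-1)/d}\le C$. Since $v_J\le C/J$, it follows that $\sum_{i>J}v_i\le CJ^{-1/d}$, uniformly in $k$. Group together the cubes that stay at bounded distance as $k\to\infty$. This gives mutually diverging translations along which $E_k$ converges locally to sets $E^1,E^2,\dots$ of finite perimeter, with

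$$\sum_i|E^i|=\lim|E_k|\ge|B_1|.\tag{16}$$

Along the $i$-th translation, let $\nu^i$ and $\tilde\nu^i$ be the weak limits of the measures $R_k^{1-d}G_k^2\,dx$ and $R_k^{1-d}e\,dx$, written in the variable $x/R_k$. Let $\theta$ be the density of $\nu^i$ with respect to area on the reduced boundary of $E^i$. We show that $\theta\ge W$ almost everywhere.

At almost every point of that boundary, $E^i$ blows up to a half-space and both measures have finite $(d-1)$-dimensional density. Take the outer normal as the $\tau$ axis. A diagonal choice gives cubes $Q$ of side $L\to\infty$, in the original units, with

$$\int_QG_k^2\le(\theta+o(1))L^{d-1},\qquad\int_Qe=O(L^{d-1}),\qquad\int_Q(\phi_k-\chi)^2=o(L^d).$$

Fix a small $\beta>0$, and consider the $\lfloor\beta L\rfloor$ concentric cubic shells of unit thickness nearest to $\partial Q$. On one of them the integral of

$$e[\phi_k]+e[\chi]+(\phi_k-\chi)^2$$

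is $o(L^{d-1})$. Interpolate across this shell from $\phi_k$ inside to $\chi$ outside.

In the shell, $G^2$ of the new field is at most $C$ times the displayed quantity, because $(\phi-\chi)^6\le C[(\phi-\chi)^2+e]$. The part of $Q$ outside the shell costs at most $C\beta L^{d-1}$. The new field extends to a configuration on $\Sigma_L$. Thus (D) gives $W\le\theta+C\beta$, and we let $\beta\to0$.

Using the isoperimetric inequality and (16), we obtain

$$W|\partial B_1|\ge\lim\frac{\|G_k\|^2}{R_k^{d-1}}\ge W\sum_i{\rm Per}(E^i)\ge W|\partial B_1|\sum_i\Big(\frac{|E^i|}{|B_1|}\Big)^{\frac{d-1}d}\ge W|\partial B_1|.$$

All these inequalities are equalities. Strict concavity leaves only one set $E^i$ of positive volume, and this set is a unit ball. By (16) no volume is lost, so the translated $E_k$ converge to it in $L^1$. ∎

Statements (A) and (E), with (15), give the asymptotic formula in 1). To show that the infimum is attained, we need two more estimates.

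Put $f(t)=\min(t,t^{(d-1)/d})$. Let $Z$ be a ball with $v=1$, or else the exterior of a ball or all of $\mathbb R^d$ with $v=0$. Then

$$f\Big(\int_Z(\phi-v)^2\Big)\le Cm,\qquad m=\int_Ze+\int_{Z^1\setminus Z}\big[e+(\phi-v)^2\big].\tag{17}$$

To see this, let $u=\zeta(\phi-v)$, where $\zeta=1$ on $Z$ and $\zeta=0$ outside $Z^1$. The coarea and isoperimetric inequalities give

$$\big|\{|u|>\tfrac12\}\big|^{(d-1)/d}\le C\int_{\{1/4<|u|<1/2\}}|\nabla u|\le Cm.$$

Combining this with $(\phi-v)^2\le Ce+C\,1_{\{|\phi-v|>1/2\}}$ proves (17). Since $-S\le C\int\phi^2$, applying (17) and (B) to the hull shows that every configuration satisfies

$$S[\phi]\le-t<0\quad\Longrightarrow\quad\|G\|^2\ge c\,f(t).\tag{18}$$

The second estimate comes from the dilation $\phi(x/s)$. Its action and cost are

$$S(s)=\frac{s^{d-2}}2\int|\nabla\phi|^2+s^d\int V,\qquad\mathcal Q(s)=s^d\,\|s^{-2}\Delta\phi-V'(\phi)\|^2.\tag{19}$$

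We claim that, for large $R$ and $0\le t\le\frac12\epsilon|B_R|$,

$$S[\phi]\le-\epsilon|B_R|+t\quad\Longrightarrow\quad I(R)\le\|G\|^2+Ct/R.\tag{20}$$

We may assume that $\phi$ is inward minimal and that $\|G\|^2\le I(R)$. Then (B) bounds $\mathcal Q'$ and $\mathcal Q''$ by $CR^{d-1}$ for $\frac12\le s\le2$. For $s\ge1$ we have $S(s)\le s^dS(1)$. So a dilation with $s-1\le Ct/R^d$ makes the field admissible in (3), which proves (20).

Now fix a small $\gamma>0$ and a large $R$, and take an inward minimal minimizing sequence $\phi_n$ for (3). By (E) we can translate it so that $\|\phi_n-1_{B_R}\|^2\le\gamma R^d$. By (B) it is bounded in $H^2$. Let $\phi$ be a weak limit and put $u_n=\phi_n-\phi$, so that $\|u_n\|^2\le4\gamma R^d$. The products $\phi u_n$, $\phi^2u_n$ and $\phi u_n^2$ tend to zero in $L^2$, by local compactness in $L^6$ and the smallness of the tails of $\phi$. Hence

$$S[\phi_n]=S[\phi]+S[u_n]+o(1),\qquad\|G[\phi_n]\|^2=\|G[\phi]\|^2+\|G[u_n]\|^2+o(1).$$

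Suppose that $t=S[\phi]+\epsilon|B_R|$ is positive. Then $S[u_n]\le-t+o(1)$, and so $t\le C\gamma R^d$. By (18) and (20),

$$c\,f(t)\le I(R)-\|G[\phi]\|^2\le Ct/R.$$

But $f(t)/t\ge\min\big(1,(C\gamma)^{-1/d}/R\big)$. This is a contradiction for small $\gamma$ and large $R$. Thus $t\le0$, and $\phi$ is a minimizer.

We next prove 2). Any minimizer has $F\not\equiv0$, so the multiplier rule gives (2) with $\lambda\le0$. The hull $\psi$ of a minimizer $\phi$ is again a minimizer, so (C) gives $G[\psi]>0$ everywhere. By (7) this forces $\psi=\phi$. Every minimizer is therefore inward minimal, and (B), (C) and (E) apply to it. This gives the sign of $F$, the ground-state property of $\lambda$, and the integral bound in 3).

Write $S[\phi]=-\epsilon|B_{R'}|$ with $R'\ge R$. Then $I(R')\le I(R)$, so $R'/R\to1$. Since $\int|\nabla\phi|^2=O(R^{d-1})$, Eq. (19) gives

$$S(s)=-(\epsilon+o(1))s^d|B_R|,\qquad S'(1)=-(\epsilon+o(1))R\,|\partial B_R|.$$

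For each fixed $s$ near 1, the asymptotic formula for $I$ now implies

$$\mathcal Q(s)\ge(W+o(1))s^{d-1}|\partial B_R|,$$

with equality at $s=1$. As $\mathcal Q''=O(R^{d-1})$, comparison on both sides of $s=1$ fixes the slope:

$$\mathcal Q'(1)=\big((d-1)W+o(1)\big)|\partial B_R|.$$

The valley equation gives $\mathcal Q'(1)=2\lambda S'(1)$, and (5) follows with $\lambda<0$. Since $\lambda\ne0$, the constraint is active, that is, $S=-\epsilon|B_R|$. This completes 1) and 2).

To finish 3), we must exclude small holes inside the bubble and small droplets outside it. We use an iteration of the kind employed for density estimates [15]. Center the minimizer as in (E), and put $\ell=r+1$ and $J=\lfloor\delta R/\ell\rfloor$. For $0\le j\le J$, let $Z_j$ be either the ball of radius $(1-\delta)R+j\ell$, with $v=1$, or the exterior of the ball of radius $(1+\delta)R-j\ell$, with $v=0$. Define

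$$n_j=\int_{Z_j}\big[e+(\phi-v)^2\big],\qquad\sigma_j=n_{j+1}-n_j.$$

By (B) and (E), $n_J=o(R^d)$.

Replace $\phi$ by $v$ on $Z_j^r$, and interpolate back to $\phi$ across $Z_{j+1}\setminus Z_j^r$. The action rises by at most $Cn_{j+1}$. The cost changes by at most $C\sigma_j-\int_{Z_j^r}G^2$. Since $\|G\|^2=I(R)$, Eq. (20) gives

$$\int_{Z_j^r}G^2\le C\sigma_j+Cn_{j+1}/R.$$

By (8), the same bound holds for $\int_{Z_j}e$. Then (17) gives $f(n_j)\le C\sigma_j+Cn_j/R$. The last term can be absorbed, because $n_j=o(R^d)$. We arrive at

$$n_{j+1}\ge n_j+c\,f(n_j).\tag{21}$$

If $n_{\lfloor J/2\rfloor}\ge1$, then $n_j^{1/d}$ grows at least linearly from there on. This would give $n_J\ge cJ^d$, contradicting $n_J=o(R^d)$. Hence $n_{\lfloor J/2\rfloor}<1$, and (21) gives $n_0\le(1+c)^{-\lfloor J/2\rfloor}$. Since $|\nabla\phi|\le C$, we have $\sup_{Z_0}|\phi-v|^{d+2}\le Cn_0$. This proves 3).

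For the spherically symmetric class, we only need a symmetric hull. The minimizers in (A) form a weakly compact set. It is closed under pointwise minima, because

$$S[\min(\psi_1,\psi_2)]+S[\max(\psi_1,\psi_2)]=S[\psi_1]+S[\psi_2].$$

So exactly one of them minimizes $\int\psi\,e^{-|x|^2}$, and it is symmetric whenever $\phi$ is. The trial field for (15), the dilations and the cutoffs used for 3) are all symmetric, and the ball in (E) can be centered at the origin. Finally, $DF-\lambda F$ is symmetric, so it vanishes if it is orthogonal to all symmetric variations. The proofs of 1)–3) therefore carry over.

We now determine the wall. Consider any solution of (2) with $\lambda=0$, on the line or on $\mathbb R^d$, for which $F$ has a strict sign. Then

$$D\,\partial_i\phi=\partial_iF,\qquad D(x_iF)=-2\,\partial_iF.$$

Thus $\partial_i\phi+\frac12x_iF$ is a normalizable zero mode of $D$. The ground state $F$ is nondegenerate, so this mode is a multiple of $F$. After a shift of the origin,

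$$\nabla\phi=-\tfrac12\,x\,F.\tag{22}$$

An optimal wall equals its hull, by the argument used for 2). It therefore has $F<0$ and $DF=0$, and (22) gives (6). In particular $\phi'$ has the sign of $\tau$. The field increases to 0 for $\tau>0$, so $\phi(0)<0$. This proves 4) and completes the proof of the Theorem. ∎

Equation (6) replaces the fourth-order wall problem by a second-order one, for every $\epsilon$. The constant $W$ is the least value of $4\int d\tau\,\phi'^2/\tau^2$ among its smooth solutions in $\chi+H^2$.

Two comparisons with earlier work are possible. First, in the notation of Ref. [6], the perturbative auxiliary field is

$$-6\epsilon g^2\dot q_0+18(\epsilon g^2)^2\tau\dot q_0+\cdots.$$

These are the first two terms of $-2\dot q/(\tau-\tau_0)$ with $\tau_0=-1/(3\epsilon g^2)$. Second, the trial wall $\phi=1/(1+e^{k\tau})$ with $k^2=1+6\epsilon$ has $G=6\epsilon\,\phi(1-\phi)$. Being monotone, it is not optimal, and so

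$$W<\frac{6\epsilon^2}{\sqrt{1+6\epsilon}}.$$

At $\epsilon=\frac14$ the right-hand side is about $0.237$, consistent with the numerical value $W_F\simeq0.2104$ of Ref. [4].

Identity (22) also applies on the small-bubble side of the valley, where the eigenvalues reported in Ref. [4] change sign. Suppose that a solution on $\mathbb R^d$ with $F\not\equiv0$ has $\lambda=0$ as its lowest eigenvalue. Then $F$ has a strict sign, and (22) shows that $\phi$ is *exactly* spherically symmetric. With $\rho=|x|$,

$$F=-\frac{2\phi'}\rho,\qquad\phi''+\frac{d-3}\rho\,\phi'=V'(\phi).\tag{23}$$

Here $F>0$, since $F<0$ would give $\phi<0$ and hence $D\ge1$. For $d=4$, such a solution is thus a bounce of the two-dimensional theory.

[The shift $d\to d-2$ is the dimensional reduction of Parisi and Sourlas [16]. Müller and Silva, and Dotsenko, found that the reduced equation supplies symmetric instantons of the random-field model [17], whose equations have the form (2) with $\lambda=0$. What (22) adds is that there are no other ground-state solutions, symmetric or not, and that the reduction extends to the wall.]

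In summary, we have proved that the floor of the valley at large negative action consists of single thin-wall bubbles of true vacuum, for every $\epsilon>0$ and with no symmetry assumed. The parameter $\lambda$ is their lowest eigenvalue, and their radius obeys (5). Their asymptotic roundness follows from the optimality of the flat wall, which in turn satisfies the exact equation (6). We have not shown that the unrestricted minimizers are exactly spherical at finite $R$, that the optimal wall is unique, or that the minimizers join the bounce along a continuous branch.
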